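\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\tikzset{vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=1.8mm}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\EP}{Erd\H os-P\'osa property}
\newcommand{\sm}{\setminus}
\newcommand{\claim}[1]{\begin{minipage}[c]{0.82\textwidth}\centering\em #1\end{minipage}}

\title{A short proof that ladders and trees\\ fail the edge-\EP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bruhn, Heinlein and Joos showed that the graphs with an $H$-minor do not have
the edge-\EP\ if $H$ is a ladder of length at least~$71$ or a subcubic tree of
pathwidth at least~$19$. We give a short proof of their theorem. For trees it
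rests on a single extremal choice, and it applies to every tree of pathwidth
at least~$8$, whatever its maximum degree.
\end{abstract}

\section{Introduction}

Many results in graph theory say that the only obstacle to packing is a small
cover. For paths between two vertex sets, Menger's theorem makes this exact.
For cycles, Erd\H os and P\'osa~\cite{EP65} proved an approximate version,
which gave rise to the following notion. A family $\mathcal F$ of graphs has
the \emph{\EP} if, for some function~$f$ and all~$k$, every graph without $k$
disjoint subgraphs from $\mathcal F$ has a set of at most $f(k)$ vertices that
meets all its subgraphs from $\mathcal F$. With edge-disjoint subgraphs and a
set of at most $f(k)$ edges, one obtains the \emph{edge-\EP}.

An \emph{$H$-expansion} is a graph that has $H$ as a minor. By a theorem of
Robertson and Seymour~\cite{RS86}, the $H$-expansions have the \EP\ exactly
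when $H$ is planar. Raymond, Sau and Thilikos~\cite{RST16} asked whether
planarity also suffices for the edge version. It does for theta
graphs~\cite{RST16}, for cycles~\cite{BHJ19} and for $K_4$~\cite{BH21}. In
general, however, the answer is negative.

\begin{theorem}[Bruhn, Heinlein and Joos~\cite{BHJ}]\label{thm:old}
If $H$ is a ladder of length at least~$71$ or a subcubic tree of pathwidth at
least~$19$, then the edge-\EP\ fails for $H$-expansions.
\end{theorem}

Steck and Ulmer~\cite{SU} later lowered $71$ to $14$ by a finer case analysis,
and Bruhn and Steck~\cite{BS} reached the same conclusion for subcubic graphs
of large treewidth. For trees we know of no proof besides the original one,
which takes up most of~\cite{BHJ}. The purpose of this article is a short
proof of the following statement, which contains Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:main}
The edge-\EP\ fails for $H$-expansions whenever
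\begin{enumerate}[\rm (i)]
\item $H$ is a ladder of length at least~$60$, or
\item $H$ is a tree of pathwidth at least~$8$.
\end{enumerate}
\end{theorem}

Part~(ii) has no degree condition. This confirms an expectation stated
in~\cite{BHJ}.

We keep the gadget of~\cite{BHJ}, the condensed wall, as well as the strategy:
two edges of the target graph are replaced by the wall, and every copy of the
target is shown to need a linkage through it. What is new is the choice of the
two edges in a tree. In~\cite{BHJ}, the choice makes it necessary to follow
where subtrees are mapped, by means of weights, signatures and an iteration of
the embedding. We instead pick a path that separates as many pairs of highly
branching vertices as possible. One of the two edges lies on this path, and
the other lies between a pair that the path fails to separate. A copy of the
tree without a linkage would then contain a better path. No subtree ever has
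to be located.

For ladders we attach two pendant ladders to the wall, as Steck and
Ulmer~\cite{SU} do, and replace their case analysis by a count of rungs.

Apart from textbook facts on minors~\cite{Diestel}, the only result we use
without proof is a classical lemma on the pathwidth of trees
(Lemma~\ref{lem:EST}). All graphs are finite and simple.

\section{Linkages}\label{sec:linkages}

The condensed wall and the two observations about it are due to Bruhn,
Heinlein and Joos~\cite{BHJ}. We include the proofs.

Take vertices $a,b,z_0,\ldots,z_r$ and disjoint paths $P_1,\ldots,P_r$ on $2r$
new vertices each. For every $j\in\{1,\ldots,r\}$,
\begin{itemize}
\item join one end of $P_j$ to $a$ and the other to $b$;
\item join the vertices of $P_j$ alternately to $z_j$ and to $z_{j-1}$; and
\item add the edge $z_{j-1}z_j$.
\end{itemize}
The result is the \emph{condensed wall} $W$ of size~$r$; see
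Figure~\ref{fig:wall}. Its \emph{$j$th layer} is the subgraph induced by
$P_j$, $z_{j-1}$ and $z_j$. We put $c=z_0$ and $d=z_r$, and call $a,b,c,d$ the
\emph{terminals}. By a \emph{linkage} we always mean the union of an
$a$--$b$-path and a $c$--$d$-path that are disjoint and both lie in~$W$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=0.9]
\foreach \j in {0,...,3}{\node[vx] (z\j) at (0,-1.1*\j) {};}
\node at (0,0.3) {$c$};
\node at (0,-3.65) {$d$};
\node[vx,label=left:$a$] (a) at (-3.2,-1.65) {};
\node[vx,label=right:$b$] (b) at (3.2,-1.65) {};
\foreach \j/\k in {1/0,2/1,3/2}{
  \foreach \i in {1,...,6}{\node[vx] (p\i\j) at (0.8*\i-2.8,0.55-1.1*\j) {};}
  \draw (a)--(p1\j)--(p2\j)--(p3\j)--(p4\j)--(p5\j)--(p6\j)--(b);
  \foreach \i in {2,4,6}{\draw (z\k)--(p\i\j);}
  \foreach \i in {1,3,5}{\draw (z\j)--(p\i\j);}
  \draw (z\k)--(z\j);
}
\end{tikzpicture}
\caption{The wall $W$ for $r=3$.}\label{fig:wall}
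\end{figure}

The $c$--$d$-path of a linkage avoids $a$ and $b$, so it visits all of
$z_0,\ldots,z_r$. Hence the $a$--$b$-path is $aP_jb$ for some~$j$, which
forces the $c$--$d$-path to use the edge $z_{j-1}z_j$. This edge and the edges
of $P_j$ together separate $c$ from $d$ in $W-\{a,b\}$. We obtain:

\begin{observation}\label{obs:two}
Any two linkages share an edge.
\end{observation}

Let $X$ be a set of fewer than $r$ edges. For some $j$, it misses both the
path $aP_jb$ and the edge $z_{j-1}z_j$. For each $i\ne j$, the $i$th layer
contains $r$ edge-disjoint $z_{i-1}$--$z_i$-paths of length~$3$, and $X$
misses one of them. Thus:

\begin{observation}\label{obs:hit}
No set of fewer than $r$ edges meets all linkages.
\end{observation}

One construction serves for both parts of Theorem~\ref{thm:main}; it is a
slight variant of those in~\cite{BHJ,BS}. Let $J$ be a graph with two disjoint
edges $ab$ and $cd$, and let $U$ consist of $a,b,c,d$ and all vertices of
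degree at least~$3$ in~$J$. We require that no other edge has both ends
in~$U$, which can be arranged by subdividing the other edges. Define
$G=G_r(J)$ as follows:
\begin{itemize}
\item take $r$ copies of the graph $J-ab-cd$ and, for each $u\in U$, identify
all copies of $u$ to a single vertex, again called~$u$;
\item add a condensed wall $W$ of size $r$ whose terminals are $a,b,c,d$ and
whose other vertices are new.
\end{itemize}
Note that $W$ is an induced subgraph of $G$, and that all vertices of degree
at least~$3$ in $G$ lie in $U\cup V(W)$.

\begin{lemma}\label{lem:reduction}
Let $J$ be an $H$-expansion. If, for every $r$, each $H$-expansion in $G_r(J)$
contains a linkage, then the edge-\EP\ fails for $H$-expansions.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:two}, no two $H$-expansions in $G_r(J)$ are
edge-disjoint. A set of fewer than $r$ edges misses one of the copies of
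$J-ab-cd$ and, by Observation~\ref{obs:hit}, some linkage. Their union is a
subdivision of $J$, and thus an $H$-expansion. As $r$ is arbitrary, no value
of $f(2)$ will do.
\end{proof}

\section{Long ladders}\label{sec:ladders}

The \emph{ladder of length $n$} consists of two disjoint paths
$u_1\ldots u_n$ and $v_1\ldots v_n$, its \emph{rails}, and the $n$ edges
$u_iv_i$, its \emph{rungs}. The rungs with $1<i<n$ are \emph{inner}. We use
the same words for the corresponding paths in a subdivision.

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Let $H$ be the ladder of length $n\ge 60$, and write $n=p+q+4$ with
$p,q\ge 28$. Let $ab=u_{p+2}v_{p+2}$ and $cd=u_{p+3}v_{p+3}$. Obtain $J$ from
$H$ by subdividing every other edge once, and let $G=G_r(J)$.

In $G-\{a,b,c,d\}$, let $A$ be the component that contains $u_2$, and $C$ the
one that contains $u_{n-1}$. Then $A$ has neighbourhood $\{a,b\}$ and contains
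$2p$ vertices of~$U$, while $C$ has neighbourhood $\{c,d\}$ and contains $2q$
vertices of~$U$. The only vertices of $G$ outside $A\cup W\cup C$ are the
copies of the two vertices that subdivide $ac$ and~$bd$.

As $H$ is subcubic, every $H$-expansion in $G$ contains a subdivision $F$
of~$H$. By Lemma~\ref{lem:reduction}, it suffices to find a linkage in~$F$.
There are $p+q+2$ inner rungs in $F$, and their ends lie in $U\cup V(W)$. We
first show that
\begin{equation}\label{eq:both}
\claim{each of $A$ and $C$ contains a rung of $F$.}
\end{equation}
Divide the inner rungs into groups of six consecutive ones, with at most five
left over. The groups span disjoint subladders of $F$, at most four of which
contain a terminal. Each of the others is $2$-connected and has three disjoint
cycles. If it lay in $W$, it would lie in a single layer; but there, as noted
in~\cite{BHJ}, two vertices meet all cycles. So it lies in $A$ or in $C$.
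Hence all but at most $4\cdot6+5=29$ inner rungs lie in $A$ or in~$C$. These
are at least $p+q-27>\max\{p,q\}$ rungs, whereas $A$ has room for only $p$ of
them and $C$ for only~$q$. This proves~\eqref{eq:both}.

By~\eqref{eq:both}, each rail of $F$ meets both $A$ and $C$. The rails are
disjoint, so each contains exactly one of $a,b$ and exactly one of $c,d$.
After reversing $F$ if necessary, each rail therefore runs in $A$ until it
reaches $\{a,b\}$, continues outside $A\cup C$ to $\{c,d\}$, and then stays
in~$C$. Moreover, no terminal lies in the interior of a rung. Next we show
that
\begin{equation}\label{eq:count}
\claim{at most $p$ inner rungs meet $A$, and at most $q$ meet $C$.}
\end{equation}
Suppose that $t$ inner rungs meet $A$, and let $R$ be the last of them. All
vertices of $R$ lie in $V(A)\cup\{a,b\}$, so every earlier inner rung has both
ends in $U\cap V(A)$. The rung $R$ itself also contains a vertex of
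$U\cap V(A)$: either it has an end in $A$, or it is an $a$--$b$-path through
$A$ and contains $u_{p+1}$. Thus $2(t-1)+1\le 2p$, which gives $t\le p$. The
argument for $C$ is symmetric.

By~\eqref{eq:count}, two inner rungs avoid $A\cup C$. Extend the earlier one
backwards along the rails to $a$ and $b$, and the later one forwards to $c$
and~$d$. This yields an $a$--$b$-path and a $c$--$d$-path that are disjoint
and avoid $A\cup C$. Neither can pass through a vertex that subdivides $ac$ or
$bd$, since such a vertex has one of its two neighbours on each path. So the
two paths lie in $W$ and form a linkage.
\end{proof}

\section{Trees of large pathwidth}\label{sec:trees}

We first define the quantity to be minimised. We then build $G$ from a
minimiser, and show that a tree in $G$ without a linkage would do better.

\subsection{Branches and hubs}

Let $F$ be a tree. We write $sFt$ for its $s$--$t$-path. A \emph{branch of $F$
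at $v$} is a component of $F-v$. Only one edge leaves a branch, so
\begin{equation}\label{eq:end}
\claim{a path in $F$ that meets a branch has an end in it.}
\end{equation}

Let $L_1(F)$ be the set of vertices of degree at least~$3$, and let
$L_{i+1}(F)$ be the set of vertices at which at least three branches meet
$L_i(F)$. This is an unrooted form of the Horton--Strahler order, and a
recursive variant of the levels used in~\cite{BHJ}. By induction on $i$, we
have $L_{i+1}(F)\subseteq L_i(F)$, the set $L_i(F)$ does not change when edges
are subdivided, and $L_i(F')\subseteq L_i(F)$ for every subtree $F'$ of~$F$.
If a vertex $w$ lies in a branch $S$, then all but one of the branches at $w$
are contained in~$S$. Therefore
\begin{equation}\label{eq:split}
\claim{a branch that meets $L_{i+1}(F)$ contains two disjoint branches that
meet $L_i(F)$.}
\end{equation}

We call the vertices in $L_5(F)$ the \emph{hubs} of $F$. For a path $P$ in
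$F$, let
\[
\Pi(F,P)=\bigl\{\{s,t\}: s\ne t \text{ are hubs of $F$ in the same component
of } F-P\bigr\}.
\]
Pathwidth enters only to ensure that this set is not empty. The following
lemma is stated in~\cite{EST94} for the vertex separation number, which equals
the pathwidth~\cite{Kin92}.

\begin{lemma}[Ellis, Sudborough and Turner~\cite{EST94}]\label{lem:EST}
Let $k\ge1$. Every tree of pathwidth at least $k+1$ has a vertex with three
branches of pathwidth at least~$k$.
\end{lemma}

\begin{lemma}\label{lem:pair}
If $F$ is a tree of pathwidth at least~$8$, then $\Pi(F,P)\neq\emptyset$ for
every path $P$ in~$F$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:EST} and induction on $k$, the set $L_k$ is non-empty in
every tree of pathwidth at least $k+1$. So $F$ has a vertex with three
branches that meet $L_6(F)$. One of them avoids $P$, by~\eqref{eq:end}, and it
contains two hubs, by~\eqref{eq:split}.
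\end{proof}

The branches that make a vertex a hub are too complex for the wall:

\begin{lemma}\label{lem:wall}
If a branch $S$ of a tree $F$ meets $L_4(F)$, then $S$ is not a subgraph of
$W-\{a,b\}$.
\end{lemma}
\begin{proof}
Suppose it is. In $W-\{a,b\}$, a path from $z_i$ to $z_k$ visits every $z_j$
with $i<j<k$. Hence the vertices $z_j$ that belong to $S$ lie on a single path
of~$S$. By~\eqref{eq:split}, there are four disjoint branches of $F$ in $S$
that meet $L_2(F)$. By~\eqref{eq:end}, one of them, $S'$ say, contains
no~$z_j$. So $S'$ is a subpath of some~$P_j$. On the other hand, $S'$ contains
a vertex $w\in L_2(F)$ together with a branch at $w$ that meets $L_1(F)$. Thus
$S'$ has maximum degree at least~$3$, a contradiction.
\end{proof}

\subsection{The construction}

Let $H$ be a tree of pathwidth at least~$8$. Choose
\begin{equation}\label{eq:min}
\claim{a tree $T$ with an $H$-minor and a path $P$ in $T$\\
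such that $|\Pi(T,P)|$ is as small as possible.}
\end{equation}
Neither extending $P$ nor subdividing edges increases $|\Pi(T,P)|$. In
particular, we may assume that $P$ joins two leaves.

Pathwidth is minor-monotone, so by Lemma~\ref{lem:pair} some component $K$ of
$T-P$ contains two hubs $x,y$. After subdividing, we find an edge $ab$ on
$xTy$ both of whose ends have degree~$2$. Let $c$ be the vertex of $P$ with a
neighbour in $K$, and let $d$ be a neighbour of $c$ on~$P$; see
Figure~\ref{fig:tree}. Subdivide all edges other than $ab$ and $cd$, keeping
the names $T$, $P$ and $K$. For any $r$, let $G=G_r(T)$, with $U$ and $W$ as
in Section~\ref{sec:linkages}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=0.9]
\fill[black!12,rounded corners=8pt] (-1.9,0.6) rectangle (4.7,2.3);
\node at (4.3,0.9) {$K$};
\node[vx] (l) at (-3.5,0) {};
\node[vx,label=right:$P$] (r) at (5.5,0) {};
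\node[vx,label=below:$c$] (c) at (0,0) {};
\node[vx,label=below:$d$] (d) at (1.2,0) {};
\node[vx,fill=black,label=below:$x$] (x) at (-1,1.3) {};
\node[vx] (m) at (0,1.3) {};
\node[vx,label=below:$a$] (a) at (1.2,1.3) {};
\node[vx,label=below:$b$] (b) at (2.4,1.3) {};
\node[vx,fill=black,label=below:$y$] (y) at (3.5,1.3) {};
\draw[line width=1.8pt] (l)--(c) (d)--(r);
\draw (c)--(m) (x)--(m)--(a) (b)--(y);
\draw[dashed] (c)--(d) (a)--(b);
\draw (x)--(-1.5,2) (x)--(-0.5,2) (y)--(3,2) (y)--(4,2);
\foreach \t in {-2.6,-1.4,2.6,4.2}{\draw (\t,0)--(\t,-0.5);}
\end{tikzpicture}
\caption{The tree $T$. The wall replaces the two dashed edges.}\label{fig:tree}
\end{figure}

We record three properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{p:hub} If a branch of $T$ at a non-terminal vertex contains a
terminal, then it contains a hub of~$T$.
\item\label{p:sep} If a branch of $T$ at $v\in U$ contains no terminal, then
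the union of its copies avoids $W$, and $v$ is its only neighbour in~$G$.
\item\label{p:edges} If two branches of a tree $F\subseteq G$ at $v\in U$ meet
$L_1(F)$, then the edges that join them to $v$ are not copies of the same edge
of~$T$.
\end{enumerate}
For~\ref{p:hub}, note that some hub lies outside $K$: otherwise $\Pi(T,P)$
would contain all pairs of hubs, and any path through $x$ would be better
than~$P$. So $c$, like $a$, lies on a path between two hubs. A branch as
in~\ref{p:hub} contains $a$ or $c$, and then a hub by~\eqref{eq:end}.
Property~\ref{p:sep} is immediate from the construction. If~\ref{p:edges}
failed, then, to reach a vertex of degree at least~$3$, both branches would
have to follow copies of the same path of $T$ up to its next vertex in~$U$.
They would share that vertex.

\subsection{Finding a linkage}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
As $H$ is a tree, every $H$-expansion in $G$ contains a tree $F$ with an
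$H$-minor. By Lemma~\ref{lem:reduction}, it suffices to show that $F$ contains
a linkage. Suppose it does not.

Put $Z=U\cap V(P)$, so that $c,d\in Z$. We begin with a counterpart of $P$
in~$F$:
\begin{equation}\label{eq:Q}
\claim{there is a path $Q$ in $F$ such that $F-Q$ contains\\
no vertex of $Z$ and no $a$--$b$-path.}
\end{equation}
List $Z$ in its order along $P$, with $c$ just before $d$, and insert $a$
between $c$ and~$d$. By~\ref{p:sep}, each vertex of $Z$ separates, in $G$, the
vertices listed before it from those listed after it. Among the listed
vertices that lie in $F$, take the first and the last, and let $Q$ be the path
in $F$ between them. (If there are none, let $Q$ be any vertex of~$F$.) Then
$Q$ contains $Z\cap V(F)$.

Suppose that $F-Q$ contains an $a$--$b$-path $R$. Then $Q$ starts before $a$
in the list and ends after it, so $Q$ contains a $c$--$d$-path $R'$. Only one
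component of $T-ab-cd$ contains two terminals, namely $c$ and one of $a,b$.
Since $R$ and $R'$ are disjoint, neither can therefore leave $W$ and return to
it. So they form a linkage. This contradiction proves~\eqref{eq:Q}.

\medskip
Next we show that
\begin{equation}\label{eq:inW}
\claim{every hub of $F$ in $W$ lies on $Q$.}
\end{equation}
Suppose that $v\in V(W)\sm V(Q)$ is a hub of $F$. Then two branches $S_1,S_2$
at $v$ meet $L_4(F)$ and avoid~$Q$. By~\eqref{eq:Q}, the subtree formed by
$S_1$, $S_2$ and $v$ contains neither $c$ nor $d$, and at most one of $a,b$.
If $v$ is not a terminal, then both branches meet $W$, and one of them
contains no terminal. If $v\in\{a,b\}$, then neither branch contains a
terminal, and one of them meets $W$ by~\ref{p:edges}, because $v$ has
degree~$1$ in $T-ab$. In both cases one of $S_1,S_2$ lies in $W-\{a,b\}$,
contrary to Lemma~\ref{lem:wall}.

\medskip
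Outside the wall, $F$ has no new hubs:
\begin{equation}\label{eq:outW}
L_i(F)\sm V(W)\subseteq L_i(T)\qquad\text{\em for } i=1,\ldots,5.
\end{equation}
For $i=1$ this holds by construction. Let $i<5$ and
$v\in L_{i+1}(F)\sm V(W)$. Then $v\in U$, and three branches $S_1,S_2,S_3$ of
$F$ at $v$ meet $L_i(F)$. By~\ref{p:edges}, they start in copies of three
distinct branches $T_1,T_2,T_3$ of $T$ at~$v$. If $T_j$ contains a terminal,
then it meets $L_5(T)\subseteq L_i(T)$ by~\ref{p:hub}. If not, then
by~\ref{p:sep} the branch $S_j$ stays within the copies of $T_j$ and
avoids~$W$, so $T_j$ meets $L_i(T)$ by induction. Hence $v\in L_{i+1}(T)$,
which proves~\eqref{eq:outW}.

\medskip
Now let $\{s,t\}\in\Pi(F,Q)$. By~\eqref{eq:inW} and~\eqref{eq:outW}, both $s$
and $t$ lie outside $W$ and are hubs of~$T$. By~\eqref{eq:Q}, the path $sFt$
avoids $Z$ and contains at most one terminal, so it uses no edge of~$W$.
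Replacing each of its edges by the original in $T$, we obtain an
$s$--$t$-walk in $T-ab$ that avoids~$Z$. Thus $sTt$ avoids $ab$ and $Z$. It
then avoids all of $P$, as its first vertex on $P$ would have degree at
least~$3$ and so belong to~$Z$. Since $xTy$ does contain $ab$, we have shown
that
\[
\Pi(F,Q)\subseteq\Pi(T,P)\sm\bigl\{\{x,y\}\bigr\}.
\]
This contradicts~\eqref{eq:min}.
\end{proof}

\section{Open problems}

We do not know the smallest number that can replace $8$ in
Theorem~\ref{thm:main}~(ii). Bruhn, Heinlein and Joos~\cite{BHJ} conjecture
that some bound on the pathwidth works for all planar graphs $H$. By
Theorem~\ref{thm:main} this is true for trees, and by~\cite{BS} for subcubic
graphs of large treewidth. A graph of large pathwidth but small treewidth
still contains a subdivision of a large binary tree. Can the extremal
choice~\eqref{eq:min} be adapted to such graphs, perhaps by applying it to a
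tree-decomposition?

\begin{thebibliography}{99}

\bibitem{BH21}
H.~Bruhn and M.~Heinlein,
\emph{$K_4$-subdivisions have the edge-Erd\H os-P\'osa property},
SIAM J. Discrete Math. \textbf{35} (2021).

\bibitem{BHJ19}
H.~Bruhn, M.~Heinlein and F.~Joos,
\emph{Long cycles have the edge-Erd\H os-P\'osa property},
Combinatorica \textbf{39} (2019), 1--36.

\bibitem{BHJ}
H.~Bruhn, M.~Heinlein and F.~Joos,
\emph{The edge-Erd\H os-P\'osa property},
arXiv:1809.11038, 2018.

\bibitem{BS}
H.~Bruhn and R.~Steck,
\emph{Subcubic graphs of large treewidth do not have the edge-Erd\H os-P\'osa
property}, arXiv:2306.09058, 2023.

\bibitem{Diestel}
R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{EST94}
J.~A.~Ellis, I.~H.~Sudborough and J.~S.~Turner,
\emph{The vertex separation and search number of a graph},
Inform. and Comput. \textbf{113} (1994), 50--79.

\bibitem{EP65}
P.~Erd\H os and L.~P\'osa,
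\emph{On independent circuits contained in a graph},
Canad. J. Math. \textbf{17} (1965), 347--352.

\bibitem{Kin92}
N.~G.~Kinnersley,
\emph{The vertex separation number of a graph equals its path-width},
Inform. Process. Lett. \textbf{42} (1992), 345--350.

\bibitem{RST16}
J.-F.~Raymond, I.~Sau and D.~M.~Thilikos,
\emph{An edge variant of the Erd\H os-P\'osa property},
Discrete Math. \textbf{339} (2016), 2027--2035.

\bibitem{RS86}
N.~Robertson and P.~D.~Seymour,
\emph{Graph minors. V. Excluding a planar graph},
J. Combin. Theory Ser. B \textbf{41} (1986), 92--114.

\bibitem{SU}
R.~Steck and A.~Ulmer,
\emph{On the edge-Erd\H os-P\'osa property of ladders},
arXiv:2003.03236, 2020.

\end{thebibliography}

\end{document}
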